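\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Dual knots that are not geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  We show that the core of a hyperbolic Dehn surgery on a hyperbolic
  knot in $S^3$ need not be isotopic to a geodesic.  This happens for
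  every integer slope, and the core can be arbitrarily many crossing
  changes away from being a geodesic.  For slope zero we find infinitely
  many such knots with a common surgery.  This settles a question
  recorded by Kegel and Spreer: drilling geodesics does not find all of
  the knots with a given hyperbolic zero surgery.
\end{abstract}

\section{Introduction}
The \defn{dual knot} $K^*$ of a Dehn surgery on a knot $K\subset S^3$ is
the core of the attached solid torus, regarded as a knot in the surgered
manifold $S^3_r(K)$.  When $K$ is hyperbolic, Thurston proved that for
all but finitely many slopes $r$ the manifold $S^3_r(K)$ is hyperbolic
and $K^*$ is isotopic to a closed geodesic~\cite{ThurstonNotes}.
Hodgson and Kerckhoff showed that this holds as soon as $r$ has
normalized length at least $7.515$~\cite{HK}.

One would like to know whether $K^*$ is a geodesic whenever both $K$ and
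$S^3_r(K)$ are hyperbolic.  The slope $r=0$ is of particular interest.
Distinct knots with the same zero surgery are called \defn{friends}, and
they are a source of candidates for exotic $4$--spheres~\cite{MP}.  An
effective way to look for the friends of a knot, described by Dunfield,
Obeidin, and Rudd~\cite{DOR} and developed by Dunfield and
Gong~\cite{DG}, is to drill the closed geodesics of its zero surgery one
at a time and test whether the result is a knot exterior.  Kegel and
Spreer record the conjecture that this method finds every friend, along
with the problem on which it depends~\cite[Sections 2.2 and 4]{KS}:

\begin{problem}\label{problem}
  Suppose that $S^3_0(K)$ is hyperbolic.  Is the dual knot of every
  friend of $K$ isotopic to a geodesic?
\end{problem}

The answer is no, and the failure can be as large as we like.  For a
knot $J$ in a closed hyperbolic $3$--manifold, let $d(J)$ be the least
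number of crossing changes needed to make $J$ isotopic to a simple
closed geodesic, with $d(J)=\infty$ if this cannot be done.  Thus $J$ is
isotopic to a geodesic exactly when $d(J)=0$.  We prove:

\begin{theorem}\label{thm:zero}
  There are a closed hyperbolic $3$--manifold $M$ and distinct
  hyperbolic knots $K_1,K_2,\dots$ in $S^3$ such that $S^3_0(K_m)=M$ for
  all $m$, no dual knot $K_m^*$ is isotopic to a geodesic, and
  \[ \lim_{m\to\infty} d(K_m^*)=\infty. \]
\end{theorem}

In particular, the search by geodesics can miss infinitely many friends:

\begin{corollary}\label{cor:drilling}
  None of the knots $K_m$ has the same exterior as a simple closed
  geodesic in $M$.
\end{corollary}

Knots which are geodesics have been studied from several directions.
Kojima~\cite{Kojima} and Sakai~\cite{Sakai} proved that the exterior of
a simple closed geodesic is hyperbolic.  Hyperbolic surgeries on cable
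knots~\cite{Gordon} therefore have dual knots which are not geodesics,
but this obstruction says nothing about hyperbolic knots.
Kuhlmann~\cite{Kuhlmann} used geodesics which spiral around a short one
to find infinitely many simple closed geodesics in many closed
hyperbolic $3$--manifolds.  Our dual knots also spiral around a short
geodesic.  We show that their strands wind about one another as they do
so, more than the strands of any geodesic can.

The knots in Theorem~\ref{thm:zero} come from Osoinach's construction of
infinitely many knots with a common surgery by twisting along an
annulus~\cite{Osoinach}.  That construction has been extended by
Teragaito~\cite{Teragaito} and by Abe, Jong, Luecke, and
Osoinach~\cite{AJLO}.  Baker, Gordon, and Luecke showed that it produces
dual knots of unbounded bridge number~\cite{BGL}.  If we allow the
surgered manifold to vary, we can reach every integer slope:

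\begin{theorem}\label{thm:integer}
  For every integer $n$ and every $C>0$, there are infinitely many
  hyperbolic knots $K\subset S^3$ such that $S^3_n(K)$ is hyperbolic and
  $d(K^*)>C$.
\end{theorem}

We do not know whether there are such examples with nonintegral slope.

Finally, Otal proved that sufficiently short geodesics in a hyperbolic
surface bundle are isotopic to simple closed curves on the
fiber~\cite{Otal}.  Our method shows that one cannot, in the other
direction, expect a simple closed curve on a surface to be isotopic to
its geodesic:

\begin{theorem}\label{thm:surface}
  Let $\Sigma$ be a closed, connected, orientable, incompressible
  surface of genus at least two embedded in a closed orientable
  hyperbolic $3$--manifold.  Either $\pi_1(\Sigma)$ preserves a
  hyperbolic plane, or for every $C>0$ there is a nonseparating simple
  closed curve $J\subset\Sigma$ with $d(J)>C$.
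\end{theorem}

Section~\ref{section:preliminaries} collects the results we quote and
defines the linking angle of two paths in hyperbolic space, which bounds
$d$ from below.  In Section~\ref{section:angles} we compute how this
angle grows when a knot is twisted along an annulus.  We build the knots
in Section~\ref{section:construction}, and the theorems above are proved
in Section~\ref{section:main}.

\section{Preliminaries}\label{section:preliminaries}
All $3$--manifolds are orientable, and $N(\cdot)$ denotes a regular
neighborhood.  A compact $3$--manifold is \defn{hyperbolic} if its
interior has a complete hyperbolic metric of finite volume.  We will use
three standard results.

\begin{theorem}[\cite{Myers}, Theorem 1.1]\label{myers}
  Let $E$ be a compact connected $3$--manifold bounded by tori.  Any
  properly embedded arc in $E$ is homotopic rel endpoints to an arc
  whose exterior $X$ is irreducible and $\pd$--irreducible and has the
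  property that every incompressible annulus or torus properly embedded
  in $X$ is $\pd$--parallel.
\end{theorem}

\begin{theorem}[\cite{ThurstonBulletin}]\label{hyperbolization}
  Let $Z$ be a compact irreducible $3$--manifold bounded by a nonempty
  union of tori.  If $Z$ is not Seifert fibered and every incompressible
  torus in $Z$ is $\pd$--parallel, then $Z$ is hyperbolic.
\end{theorem}

\begin{theorem}[\cite{ThurstonNotes}, Section 5.8; \cite{NZ}]\label{filling}
  Let $Z$ be hyperbolic, and let $Z_j$ be a sequence of Dehn fillings of
  a fixed set of components of $\pd Z$, in which no slope is used
  infinitely often.  For large $j$, the manifold $Z_j$ is hyperbolic and
  the cores of the fillings are geodesics.  The induced hyperbolic
  structures on the interior of $Z$ have developing maps and holonomies
  which converge, uniformly on compact sets, to those of the complete
  structure.  If $\mu,\lambda$ is a basis for one of the filled tori and
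  the slope used there is $\mu+j\lambda$, then the logarithmic
  holonomies $u_j$ of $\mu$ and $v_j$ of $\lambda$ tend to zero and
  satisfy
  \[ u_j+jv_j=2\pi i. \]
\end{theorem}

A loxodromic isometry $s$ of $\HH$ is conjugate to $z\mapsto\zeta z$
with $|\zeta|>1$, and we call $\zeta$ its \defn{multiplier}.  In
Theorem~\ref{filling} the multiplier of $\lambda$ is $e^{\pm v_j}$.
Since $jv_j\to2\pi i$, this is not real for large $j$.

Recall that in a discrete torsion free group, an element $k$ which does
not commute with a loxodromic element $s$ carries both fixed points of
$s$ off the fixed set of $s$.  Indeed, if $s$ and $ksk^{-1}$ share one
fixed point then they share both, and the stabilizer of the axis of $s$
is cyclic.

We use the upper half space model, so that $B=\HH\cup\Chat$ is a ball in
$\R^3\cup\{\infty\}$.  Convergence in $B$ refers to the spherical
metric, and paths \defn{converge} if they do so uniformly after
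reparameterization.  We write $\alpha\cdot\beta$ for a concatenation of
paths and $\overline{\alpha}$ for the reverse of $\alpha$.  A
\defn{chord} is a path in $B$ which has both ends on $\Chat$ and meets
$\Chat$ in finitely many points.

Let $\beta$ be a chord from $b_0$ to $b_1$, and let $\widehat\beta$ be
the loop formed by $\beta$ and the reverse of its mirror image in
$\Chat$.  Put
\[ f_\beta(z)=\frac{z-b_0}{z-b_1}, \]
omitting a factor if $b_i=\infty$.  Once all of $\beta$ except its ends
is pushed into $\HH$, the loop $\widehat\beta$ crosses $\Chat$ only at
$b_0$ and $b_1$, in opposite directions.  So, with a suitable
orientation convention, the change in $\arg f_\beta$ around a loop
$\delta\subset\Chat\setminus\beta$ is $2\pi\lk(\delta,\widehat\beta)$.

Now let $\alpha$ be a chord disjoint from $\beta$, and let $\alpha'$ be
a path in $\Chat\setminus\beta$ with the same ends as $\alpha$.  The
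\defn{linking angle} of $\alpha$ and $\beta$ is
\[ \Lambda(\alpha,\beta)=\int_{\alpha'}d\arg f_\beta
   +2\pi\lk(\alpha-\alpha',\widehat\beta). \]
By the previous paragraph, it does not depend on $\alpha'$.  This is the
classical linking number, adapted to paths by means of the argument of
the cross ratio of their ends.

\begin{lemma}\label{properties}
  Let $\alpha$ and $\beta$ be disjoint chords.
  \begin{enumerate}
  \item $\Lambda(h\alpha,h\beta)=\Lambda(\alpha,\beta)$ for every
    orientation preserving isometry $h$.
  \item $\Lambda$ is unchanged by a homotopy of either chord which fixes
    its points on $\Chat$, keeps the others in $\HH$, and avoids the
    other chord.  It changes by $\pm2\pi$ when one chord passes through
    the other once.
  \item If either chord is a sum of chords which are disjoint from the
    other, where opposite subpaths are allowed to cancel, then $\Lambda$
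    is the corresponding sum.
  \item If chords $\alpha_j$ and $\beta_j$ converge to $\alpha$ and
    $\beta$, then they are disjoint for large $j$ and
    $\Lambda(\alpha_j,\beta_j)\to\Lambda(\alpha,\beta)$.
  \item If $\beta$ runs from $0$ to $\infty$ and $\alpha$ runs from
    $a_0$ to $a_1$, then
    $\Lambda(\alpha,\beta)\equiv\arg(a_1/a_0)\pmod{2\pi}$.
  \item If $\alpha$ and $\beta$ are geodesics, then
    $|\Lambda(\alpha,\beta)|<\pi$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The isometry $h$ extends to an orientation preserving homeomorphism of
  $\R^3\cup\{\infty\}$ commuting with reflection in $\Chat$, and
  $f_{h\beta}\circ h$ is a constant multiple of $f_\beta$.  This gives
  (1).  Parts (2) and (3) follow from the same properties of linking
  numbers, together with $f_{\beta_1\cdot\beta_2}=f_{\beta_1}f_{\beta_2}$.
  For (4), form $\alpha_j'$ by adding short arcs to the ends of
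  $\alpha'$.  The linking numbers are then eventually constant and the
  integrals converge.  In (5) we have $f_\beta(z)=z$.

  For (6), we may assume that $\beta$ is the vertical line from $0$ to
  $\infty$.  Then $\alpha$ is a semicircle, and we take $\alpha'$ to be
  the straight segment below it.  The vertical half disk bounded by
  $\alpha-\alpha'$ misses $\widehat\beta$.  Hence
  $|\Lambda(\alpha,\beta)|$ is the angle subtended at the origin by a
  segment which misses the origin.
\end{proof}

Suppose that a knot in $\HH/\Gamma$ represents a loxodromic element
$g\in\Gamma$.  Its $g$--invariant lift, together with the fixed points
of $g$, is a chord $\alpha$.  If $h\in\Gamma$ does not commute with $g$,
then $\alpha$ and $h\alpha$ have no end in common, so they are different
lifts and are disjoint.  Their linking angle is our obstruction.

\begin{lemma}\label{crossing-bound}
  Let $J$ be a knot in a closed hyperbolic $3$--manifold, with $g$,
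  $\alpha$, and $h$ as above.  Then
  \[ |\Lambda(\alpha,h\alpha)|<(2d(J)+1)\pi. \]
\end{lemma}
\begin{proof}
  We may assume that $d(J)$ is finite.  Let $J_t$ be a homotopy from $J$
  to a simple closed geodesic which is an isotopy except at $d(J)$
  times, at each of which two strands cross at a single double point.
  Lift it to a family of $g$--invariant chords $\alpha_t$.  Their ends
  do not move, and $\alpha_t$ is disjoint from $h\alpha_t$ except
  possibly at the crossing times.

  At a crossing time, $\alpha_t\cap h\alpha_t$ has at most one point.
  To see this, note that any two such points lie over the double point,
  so they differ by some $\gamma\in\Gamma$.  Only two strands pass
  through each of them, so $\gamma$ permutes the lifts $\alpha_t$ and
  $h\alpha_t$.  Then $\gamma^2$ fixes four points of $\Chat$, and
  $\gamma=1$ because $\Gamma$ is torsion free.

  By Lemma~\ref{properties}(2), the linking angle changes by at most
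  $2\pi d(J)$ during the homotopy.  By Lemma~\ref{properties}(6), its
  final value lies in $(-\pi,\pi)$.
\end{proof}

\section{Linking angles of twisted knots}\label{section:angles}
In this section $\HH/\Gamma$ is any complete hyperbolic $3$--manifold.
Let $A$ be an embedded annulus in it, and let $J$ be a knot which meets
$A$ transversely in one interior point.  Thicken $A$ to a solid torus
\[ V=(\R/\Z)\times[-1,1]\times[0,1], \]
with coordinates $(t,w,u)$, so that $J\cap V$ is the arc $t=w=0$.  The
knot $J^m$ obtained by \defn{twisting $J$ along $A$} a total of $m$
times is the result of replacing this arc by
$\{(mu,0,u):0\le u\le1\}$; compare~\cite[Definition 1.1]{BGL}.  Let
$s,k\in\Gamma$ be represented by the core of $A$ and by $J$, based at a
point of $J\cap V$.  Then $J^m$ represents $s^mk$, and we let $\alpha_m$
be the corresponding lift of $J^m$.

\begin{prop}\label{growth}
  Suppose that $s$ is loxodromic with multiplier $\zeta$ and does not
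  commute with $k$.  Then $s^mk$ is loxodromic for large $m$, and its
  translation length tends to infinity.  Moreover, there is a real
  number $\theta\equiv\arg\zeta\pmod{2\pi}$ such that
  \[ \Lambda(\alpha_m,s\alpha_m)-m\theta \]
  converges as $m\to\infty$.  In particular, if $\zeta$ is not a
  positive real number, then $|\Lambda(\alpha_m,s\alpha_m)|\to\infty$.
\end{prop}

We first fix some notation.  Normalize so that $s(z)=\zeta z$.  Since
$k$ does not commute with $s$, the points $k^{\pm1}(0)$ and
$k^{\pm1}(\infty)$ are different from $0$ and $\infty$.  If $(k_{ij})$
is a matrix for $k$, then $k_{11}\neq0$, and so
\[ |\tr(s^mk)|=|k_{11}\zeta^{m/2}+k_{22}\zeta^{-m/2}|\to\infty. \]
This proves the first assertion, and from now on $m$ is large.  Note
that $s$ does not commute with $s^mk$, so $\alpha_m$ and $s\alpha_m$ are
disjoint chords.

Let $\Vt=\R\times[-1,1]\times[0,1]\subset\HH$ be the lift of $V$ with
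stabilizer $\langle s\rangle$.  Here $s(t,w,u)=(t+1,w,u)$, and the
closure of $\Vt$ in $B$ is $\Vt\cup\{0,\infty\}$.  Let $o_0=(0,0,0)$ and
$o_1=(0,0,1)$, and let $\sigma_m$ be the segment from $o_0$ to $s^mo_1$
which is straight in these coordinates.  The arc of $J$ outside $V$
lifts to an arc $\kappa$ from $o_1$ to $ko_0$.  Then
\[ \alpha_m=\overline{\rho}_m\cdot\sigma_m\cdot s^m\tau_m, \]
where the paths $\rho_m$ and $\tau_m$ run from $o_0$ and $o_1$ out to
$\Chat$ and are given by the infinite concatenations
\begin{align*}
  \rho_m&=\prod_{i\ge0}(k^{-1}s^{-m})^i
    \bigl(k^{-1}\overline{\kappa}\cdot k^{-1}s^{-m}\overline{\sigma}_m\bigr),\\
  \tau_m&=\prod_{i\ge0}(ks^m)^i\bigl(\kappa\cdot k\sigma_m\bigr).
\end{align*}

\begin{lemma}\label{tails}
  The paths $\rho_m$ and $\tau_m$ converge to paths $\rho$ and $\tau$
  with $\rho\cap s\rho=\emptyset$ and $\tau\cap s\tau=\emptyset$.  Each
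  of $\rho$, $\tau$, and (for large $m$) $\rho_m$, $\tau_m$ meets the
  closure of $\Vt$ only in its initial point.
\end{lemma}
\begin{proof}
  The union of $\kappa$ and the closure of $k\Vt$ is a compact subset of
  $B\setminus\{0\}$.  Let $U$ be a compact neighborhood of it in
  $B\setminus\{0\}$.  The sets $s^mU$ shrink to $\infty$, so the sets
  $ks^mU$ shrink to $k(\infty)$ and are eventually contained in $U$.
  Since $\kappa\cdot k\sigma_m\subset U$, it follows that
  $\tau_m\subset U$.  Therefore the last term of
  \[ \tau_m=\kappa\cdot k\sigma_m\cdot ks^m\tau_m \]
  shrinks to $k(\infty)$.  The segments $\sigma_m$ converge to the ray
  $\sigma=\{(t,0,0):t\ge0\}\cup\{\infty\}$.  Thus $\tau_m$ converges to
  $\tau=\kappa\cdot k\sigma$.

  The lifts $\Vt$, $k\Vt$, and $sk\Vt$ of $V$ are distinct, since
  neither $k$ nor $k^{-1}sk$ lies in $\langle s\rangle$.  The arcs
  $\kappa$ and $s\kappa$ are disjoint, and they meet the preimage of $V$
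  only in their ends.  Finally, $k(\infty)$ is not $0$ or $\infty$, and
  so it is moved by $s$.  The remaining claims about $\tau$ and $\tau_m$
  follow.  The argument for $\rho$ is the same, with $s^{-1}$ and
  $k^{-1}$ in place of $s$ and $k$ and with $0$ and $\infty$ exchanged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{growth}]
  We begin by pushing $\alpha_m$ and $s\alpha_m$ to opposite sides of
  $\Vt$.  Let $\ell^\pm$ be the line $t\mapsto(t,\pm1,0)$, regarded as a
  chord from $0$ to $\infty$, and let $\ell^\pm[a,b]$ be the path along
  it from $t=a$ to $t=b$.  Let $p_m^\pm$ be the segment from $(0,\pm1,0)$
  to $o_0$ followed by $\rho_m$, and let $q_m^\pm$ be the segment from
  $(0,\pm1,0)$ to $o_1$ followed by $\tau_m$.  Denote their limits by
  $p^\pm$ and $q^\pm$, and set
  \[ \alpha_m^\pm=\overline{p}_m^{\,\pm}\cdot\ell^\pm[0,m]\cdot s^mq_m^\pm. \]
  By Lemma~\ref{tails}, $\alpha_m$ and $s\alpha_m$ meet $\Vt$ only in
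  $\sigma_m$ and $s\sigma_m$.  Straight line homotopies move the
  interior of $\sigma_m$ into $\{w<0\}$ and the interior of $s\sigma_m$
  into $\{w>0\}$, keeping the two chords disjoint.  Hence
  \[ \Lambda(\alpha_m,s\alpha_m)=\Lambda(\alpha_m^-,s\alpha_m^+). \]

  Next we write $s\alpha_m^+=\beta_m+\ell^++s^m\gamma_m$, where
  \[ \beta_m=s\bigl(\overline{p}_m^{\,+}\cdot\ell^+[0,-\infty]\bigr),
     \qquad
     \gamma_m=s\bigl(\ell^+[\infty,0]\cdot q_m^+\bigr). \]
  All three summands are chords disjoint from $\alpha_m^-$, so
  Lemma~\ref{properties} gives
  \begin{equation}\label{three-terms}
    \Lambda(\alpha_m,s\alpha_m)=\Lambda(\alpha_m^-,\beta_m)
    +\Lambda(\alpha_m^-,\ell^+)+\Lambda(s^{-m}\alpha_m^-,\gamma_m).
  \end{equation}

  The paths $s^mq_m^-$ shrink to $\infty$.  Thus $\alpha_m^-$ and
  $\beta_m$ converge to
  \[ \overline{p}^{\,-}\cdot\ell^-[0,\infty]
     \quad\text{and}\quad
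     s\bigl(\overline{p}^{\,+}\cdot\ell^+[0,-\infty]\bigr). \]
  These chords are disjoint.  Outside the closure of $\Vt$ they lie in
  $\rho$ and $s\rho$, while inside it the first lies in
  $\{w<0\}\cup\{o_0,\infty\}$ and the second in $\{w>0\}\cup\{so_0,0\}$.
  By Lemma~\ref{properties}(4), the first term on the right
  of~\eqref{three-terms} converges.  Similarly, $s^{-m}\alpha_m^-$ and
  $\gamma_m$ converge to the disjoint chords
  \[ \ell^-[-\infty,0]\cdot q^-
     \quad\text{and}\quad
     s\bigl(\ell^+[\infty,0]\cdot q^+\bigr), \]
  so the third term converges.

  For the middle term, consider the chord
  $\eta_m=\overline{q}_m^{\,-}\cdot\ell^-[0,1]\cdot sq_m^-$.  We have
  \[ \alpha_m^-=\overline{p}_m^{\,-}\cdot q_m^-+\sum_{i=0}^{m-1}s^i\eta_m, \]
  and each summand is disjoint from $\ell^+$.  Since $\ell^+$ is
  invariant under $s$,
  \[ \Lambda(\alpha_m^-,\ell^+)
     =\Lambda(\overline{p}_m^{\,-}\cdot q_m^-,\ell^+)
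      +m\,\Lambda(\eta_m,\ell^+). \]
  By Lemmas~\ref{tails} and~\ref{properties}(4), both linking angles on
  the right converge.  The ends of $\eta_m$ differ by $s$, so
  $\Lambda(\eta_m,\ell^+)\equiv\arg\zeta\pmod{2\pi}$ by
  Lemma~\ref{properties}(5).  This sequence is therefore eventually
  equal to a constant $\theta$, and the proposition follows.
\end{proof}

\section{Construction of the knots}\label{section:construction}
We now describe a version of Osoinach's construction~\cite{Osoinach}
from the point of view of the dual knots, which will be curves on a once
punctured torus.  We arrange that the ambient manifold is hyperbolic and
that the core of the twisting annulus has nonreal multiplier.

Let $L=L_+\cup L_-$ be the two component unlink in $S^3$, with Seifert
longitudes $\lambda_\pm$.  We treat two cases at once.  For
Theorem~\ref{thm:zero}, let $\CC=\emptyset$.  For
Theorem~\ref{thm:integer}, let $\CC=C_+\cup C_-$, where $C_\pm$ is a
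meridian circle of $L_\pm$, so that $L\cup\CC$ is a split union of two
Hopf links.  In the exterior of $L\cup\CC$, choose an arc $e$ from
$\pd N(L_+)$ to $\pd N(L_-)$ whose exterior $X$ is as in
Theorem~\ref{myers}.  One component of $\pd X$ has genus two, and a
meridian of $e$ divides it into two punctured tori containing
$\lambda_+$ and $\lambda_-$.

Let $F$ be a once punctured torus, and let $x,y\subset F$ be simple
closed curves which cross once.  The manifold $H=F\times[-2,2]$ is a
genus two handlebody.  Glue $\pd H$ to the genus two component of $\pd X$
so that
\begin{itemize}
\item $\pd F\times\{0\}$ is a meridian of $e$, and
\item $x\times\{\pm2\}$ is $\lambda_\pm$.
\end{itemize}
Call the result $Y_0$, and let $R=(\pd F\times\{0\})\cup(x\times\{2\})$.
Let $Y_N$ be obtained from $Y_0$ by $1/N$ surgery on both components of
$R$, with respect to the framing given by $\pd H$.  Equivalently,
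$Y_N=X\cup H$, where the gluing map has been changed by $N$ Dehn twists
about each component of $R$.  The new gluing map still has the two
properties listed above.

The knot $J=y\times\{0\}\subset Y_N$ meets the annulus $A=x\times[-1,1]$
once.  Twisting $J$ along $A$ gives the knots
\[ J^m=y_m\times\{0\}, \]
where $y_m$ is the image of $y$ under the $m$th power of a Dehn twist
about $x$.

\begin{lemma}\label{sphere-surgery}
  Surgery on $J^m\subset Y_N$ along the slope given by $F\times\{0\}$
  yields $S^3$ if $\CC=\emptyset$, and otherwise yields the exterior of
  an unlink $C_+\cup C_-$ in $S^3$.  If $K_m\subset S^3$ is the core of
  this surgery, then the meridian of $J^m$ is the Seifert longitude of
  $K_m$.  In the second case, $K_m$ has linking number $\pm1$ with each
  of $C_+$ and $C_-$.
\end{lemma}
\begin{proof}
  The surgery attaches a $2$--handle along $y_m\times\{0\}$ to each of
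  $F\times[0,2]$ and $F\times[-2,0]$.  This makes each of them a solid
  torus, and the two solid tori meet in the disk obtained by compressing
  $F\times\{0\}$.  So $H$ becomes a handlebody in which
  $\pd F\times\{0\}$ and $y_m\times\{\pm2\}$ bound disks.

  Attaching a neighborhood of the first disk to $X$ fills in the arc $e$
  and gives back the exterior of $L\cup\CC$.  The two solid tori then
  fill $\pd N(L_\pm)$ along slopes which meet $\lambda_\pm$ once, since
  $y_m$ meets $x$ once.  These fillings amount to twisting along disks
  bounded by $L_+$ and $L_-$.  The result is $S^3$, and $\CC$ remains an
  unlink.

  Let $\mu$ be the meridian of $J^m$.  The annulus $x\times[-2,2]$ meets
  $J^m$ once, so $[\mu]=\pm[\lambda_+]\pm[\lambda_-]$ in the homology of
  the exterior of $J^m$.  The curve $\lambda_\pm$ bounds a disk in the
  exterior of $L$ which is punctured by $e$ and, if $\CC\ne\emptyset$,
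  once by $C_\pm$.  A meridian of $e$ is null homologous in $\pd X$.
  Thus $[\mu]=0$ if $\CC=\emptyset$, and otherwise $[\mu]$ is a signed
  sum of one meridian of $C_+$ and one of $C_-$.  This proves the
  remaining claims.
\end{proof}

\begin{lemma}\label{drilled}
  The exterior of $R$ in $Y_0$ is hyperbolic.  For every $N$, so is the
  exterior of $\pd A\cup J$ in $Y_N$.
\end{lemma}
\begin{proof}
  Let $Z$ be either exterior.  In the first case, let $P=\pd H\cap Z$.
  This surface cuts $Z$ into copies of $X$ and $H$.  In the second case,
  let $P$ be the pair of pants $A\cap Z$.  Since $H$ is a regular
  neighborhood of $A\cup J$, cutting $Z$ along $P$ gives a copy of $X$.
  In both cases, the genus two boundary of each piece consists of copies
  of components of $P$ together with annuli in $\pd Z$.  The cores of
  these annuli are essential and pairwise nonparallel in that boundary:
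  they form $R$ in the first case and a pants decomposition in the
  second.  We refer to them as the \defn{marked curves}.

  The surface $P$ is incompressible in $X$ because $\pd X$ is.  In the
  first case it is also incompressible in $H$, since its components are
  isotopic to essential subsurfaces of $F\times\{\pm2\}$.  Hence $Z$ is
  irreducible and $\pi_1(X)$ injects into $\pi_1(Z)$.  In particular,
  $\pi_1(Z)$ contains the fundamental group of a closed genus two
  surface.  A Seifert fibered space with boundary has no such subgroup,
  as its fundamental group is virtually the product of a free group and
  $\Z$.

  Let $T\subset Z$ be an incompressible torus, isotoped to meet $P$
  minimally.  If $T$ misses $P$, then it lies in $X$ and is
  $\pd$--parallel.  Otherwise $P$ cuts $T$ into incompressible annuli.
  Each annulus in $X$ is parallel to an annulus in $\pd X$.  By
  minimality the latter contains a marked curve, and it cannot contain
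  more than one.  Every curve of $T\cap P$ is adjacent to an annulus in
  $X$, and so it is parallel to a marked curve.

  Now consider an annulus of $T$ in $H$.  One component of $R$ is null
  homologous in $H$ and the other is not, so both boundary curves are
  parallel to the same component of $R$.  They therefore cobound an
  annulus in $\pd H$.  The two annuli form a torus which does not lie in
  a ball, and so it bounds a solid torus in the handlebody $H$.  Neither
  $x$ nor $\pd F$ is a proper power in $\pi_1(H)$, so the two annuli are
  longitudinal on this solid torus and are parallel.  Again the annulus
  in $\pd H$ contains exactly one marked curve.

  Thus every annulus of $T$ is parallel to one of the annuli in $\pd Z$.
  It follows that $T$ is isotopic into a collar of $\pd Z$, and hence is
  $\pd$--parallel.  Now apply Theorem~\ref{hyperbolization}.
\end{proof}

\begin{lemma}\label{hypotheses}
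  For large $N$, the manifold $Y_N$ is hyperbolic, and $A$ and $J$
  satisfy the hypotheses of Proposition~\ref{growth} with nonreal
  multiplier.  For each such $N$, the exterior of $J^m$ in $Y_N$ is
  hyperbolic for all large $m$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{drilled} and Theorem~\ref{filling}, for large $N$ the
  manifold $Y_N$ is hyperbolic and the cores of the surgeries on $R$ are
  geodesics.  The slope $1/N$ meets the framing curve once, so each
  framing curve is homotopic to the corresponding core.

  The element $s$ is represented by $x\times\{0\}$, which is homotopic
  to the framing curve of $x\times\{2\}$.  So $s$ is loxodromic, and its
  multiplier is not real by the remark after Theorem~\ref{filling}.  The
  commutator of $s$ and $k$ is represented by a curve in $F\times\{0\}$
  parallel to the boundary, which is the framing curve of
  $\pd F\times\{0\}$.  So the commutator is nontrivial.

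  Twisting $m$ times along $A$ has the same effect as performing $1/m$
  and $-1/m$ surgery on the two components of $\pd A$, with the framing
  given by $A$~\cite{Osoinach,BGL}.  The exterior of $J^m$ is thus a
  Dehn filling of the exterior of $\pd A\cup J$, and the last claim also
  follows from Lemma~\ref{drilled} and Theorem~\ref{filling}.
\end{proof}

\section{Crossing change bounds and proof of the main theorems}\label{section:main}
Fix $N$ as in Lemma~\ref{hypotheses}, and let $\alpha_m$ be the lift of
$J^m\subset Y_N$ from Section~\ref{section:angles}.
Proposition~\ref{growth} tells us that
\begin{equation}\label{diverges}
  |\Lambda(\alpha_m,s\alpha_m)|\to\infty.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
  Take $\CC=\emptyset$, so that $M=Y_N$ is closed and hyperbolic.  By
  Lemma~\ref{sphere-surgery}, $S^3_0(K_m)=M$ and $K_m^*=J^m$.  By
  Lemma~\ref{hypotheses}, $K_m$ is hyperbolic for large $m$.
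  Lemma~\ref{crossing-bound} and~\eqref{diverges} show that
  $d(K_m^*)\to\infty$.

  By Mostow rigidity, the length of the geodesic homotopic to $K_m^*$ is
  an invariant of the knot $K_m$.  This length tends to infinity by
  Proposition~\ref{growth}.  After passing to a subsequence, the knots
  $K_m$ are therefore distinct and hyperbolic, and $d(K_m^*)>0$ for all
  $m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:drilling}]
  Suppose that a simple closed geodesic $\gamma\subset M$ has exterior
  homeomorphic to that of $K_m$.  Only the zero filling of a knot
  exterior has infinite first homology, so the homeomorphism takes the
  meridian of $\gamma$ to the meridian of $K_m^*$.  It extends to a
  homeomorphism of $M$ taking $\gamma$ to $K_m^*$.  Every homeomorphism
  of a closed hyperbolic $3$--manifold is isotopic to an
  isometry~\cite{GMT}.  Hence $K_m^*$ is isotopic to a geodesic,
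  contrary to Theorem~\ref{thm:zero}.
\end{proof}

To change the slope we twist along $\CC$.  This changes the surgered
manifold, but the linking angle barely moves.

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
  Take $\CC=C_+\cup C_-$, so that $Y_N$ has two cusps.
  Using~\eqref{diverges} and Lemma~\ref{hypotheses}, fix $m$ such that
  $g=s^mk$ is loxodromic, the exterior of $J^m$ is hyperbolic, and
  \[ |\Lambda(\alpha_m,s\alpha_m)|>(2C+1)\pi. \]
  By Lemma~\ref{sphere-surgery}, the exterior of $J^m$ is the exterior
  of a link $K_m\cup C_+\cup C_-$ in $S^3$, where $C_+\cup C_-$ is an
  unlink.  Perform $-1/j$ surgery on $C_+$ and $-1/(n-j)$ surgery on
  $C_-$, using their Seifert framings in this $3$--sphere.  The result
  is again $S^3$, and $K_m$ becomes a knot $K_{m,j}$.  Since $K_m$ links
  each of $C_\pm$ once, its Seifert longitude becomes the slope
  $j+(n-j)=n$.

  Thus $M_j=S^3_n(K_{m,j})$ is a Dehn filling of $Y_N$, and the dual
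  knot is $J^m\subset M_j$.  By Theorem~\ref{filling}, both $M_j$ and
  $K_{m,j}$ are hyperbolic for large $j$.  The manifolds $M_j$ contain
  arbitrarily short closed geodesics, so infinitely many of the knots
  $K_{m,j}$ are distinct.

  Let $g_j$ and $s_j$ be the holonomies of $g$ and $s$ in $M_j$.  Choose
  a compact arc in $\alpha_m$ which is a fundamental domain for $g$, and
  let $\delta_j$ be its image under the developing map of the structure
  induced from $M_j$.  The translates of $\delta_j$ under the powers of
  $g_j$ form a lift $\alpha_{m,j}$ of $J^m\subset M_j$.  By
  Theorem~\ref{filling}, $\delta_j$ converges to the original arc,
  $g_j\to g$, and $s_j\to s$.  Because $g$ is loxodromic, the translates
  $g_j^{\,i}\delta_j$ approach the fixed points of $g_j$ as
  $i\to\pm\infty$, uniformly for large $j$.  Therefore the chords
  $\alpha_{m,j}$ and $s_j\alpha_{m,j}$ converge to $\alpha_m$ and
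  $s\alpha_m$.

  By Lemma~\ref{properties}(4), for large $j$ these chords are disjoint,
  so that $s_j$ does not commute with $g_j$, and
  $|\Lambda(\alpha_{m,j},s_j\alpha_{m,j})|>(2C+1)\pi$.
  Lemma~\ref{crossing-bound} now gives $d(K_{m,j}^*)>C$.
\end{proof}

We finish with curves on surfaces.

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
  Suppose first that some nonseparating simple closed curve
  $x\subset\Sigma$ has nonreal trace, so that its multiplier is not a
  positive real number.  Choose a simple closed curve $J\subset\Sigma$
  crossing $x$ once, and let $A=x\times[-1,1]$ in a product neighborhood
  of $\Sigma$.  The loops $x$ and $J$ do not commute in $\pi_1(\Sigma)$,
  and $\Sigma$ is incompressible.  The knots $J^m$ are nonseparating
  simple closed curves on $\Sigma$, and $d(J^m)\to\infty$ by
  Proposition~\ref{growth} and Lemma~\ref{crossing-bound}.

  Suppose instead that every nonseparating simple closed curve has real
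  trace.  View $\Sigma$ minus a disk as a disk with bands attached, and
  lift the holonomies of the corresponding free generators to
  $SL_2(\mathbb{C})$.  For each nonempty set of bands there is a simple
  closed curve which runs once over each of them and misses the others.
  To find one, join the ends of the cores of these bands by disjoint
  arcs in the disk, and then band together different components inside
  the disk until only one is left.  This curve is nontrivial in mod $2$
  homology, so it is nonseparating and has real trace.

  Call a word \defn{plain} if no generator occurs in it more than once,
  with either sign.  The identities
  \begin{align*}
    \tr(ab)+\tr(ab^{-1})&=\tr a\tr b,\\
    \tr(abc)+\tr(acb)&=\tr a\tr(bc)+\tr b\tr(ac)+\tr c\tr(ab)-\tr a\tr b\tr c
  \end{align*}
  show that inverting or reordering the letters of a plain word changes
  its trace only by a sign and an integer polynomial in the traces of
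  shorter plain words.  By induction on length, every plain word has
  real trace.  Every trace is an integer polynomial in
  these~\cite[proof of Proposition 1.4.1]{CS}.  A nonelementary Kleinian
  group with real traces is conjugate into
  $PSL_2(\R)$~\cite[Section 3.2]{MR}, and so $\pi_1(\Sigma)$ preserves a
  hyperbolic plane.
\end{proof}

\end{document}
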